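\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Routing with Random Timers: The Need for Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Does random timing make the {\em Border Gateway Protocol} deliver packets quickly?
We study this question for {\em next-hop preferences with loop-detection}, where a stable spanning tree always exists.
Laekhanukit, Vetta and Wilfong showed, in a model with route-verification, that random activation orders route every packet with probability one. They asked whether routing is also fast with high probability.
On the negative side, we show that it is not, with or without route-verification.
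We construct a network whose oscillation corrects its own timing errors.
Under random permutations, Poisson timers or bounded jitter, it traps half of its packets in forwarding loops for exponential time.
On the positive side, we show that a change to the timer distribution alone can cure this.
If every node has a backup neighbour, then independent power-law timers lead to stability in polynomial expected time, from every initial state and in the presence of any number of dispute wheels.
For networks with backups the two results give a complete characterisation:
a timer distribution of finite variance guarantees polynomial-time routing if and only if it guarantees polynomial-time stability, and if and only if its tail decays at most polynomially.
\end{abstract}

\section{Introduction}

An instance of the {\em Stable Paths Problem}~\cite{GSW02} is a directed graph in which every node ranks its paths to a sink.
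The Border Gateway Protocol (BGP) searches for an equilibrium of these rankings: from time to time, each node adopts the best path that extends the path of one of its neighbours.
We consider the simplest policies of practical interest. A node ranks paths by their {\em next hop}, and it rejects only those paths that already contain it.
Such a network always has a stable spanning tree~\cite{LVW}.
It may have several, however, and then badly timed updates can make BGP oscillate for ever~\cite{SSZ09}.

It is natural to expect that such oscillations need a conspiracy of timing, and that a little randomness will end them.
Laekhanukit, Vetta and Wilfong~\cite{LVW} proved a qualitative statement of this kind: in their model, if nodes are activated in random order then every packet reaches the sink with probability one.
They left open whether packets are routed {\em quickly} with high probability.
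Two remarks on this problem guide our work.

\begin{enumerate}[(1)]
\item A probability-one guarantee comes from waiting for one good sequence of activations, and the wait may be exponentially long.
The standard polynomial bounds for BGP assume that there is no {\em dispute wheel}, which in particular forces the equilibrium to be unique.
They say nothing about networks in which randomness has to break a tie.

\item The distribution of the randomness is a design choice.
The BGP standard suggests multiplying each timer by a random factor between $0.75$ and $1$~\cite{RFC}.
Another distribution could be used without changing any message or any policy.
So we should ask not only whether random timing works, but which random timing works.
\end{enumerate}

We show that the usual kinds of randomness fail, and that they fail even if we ask only for packet routing and not for stability.
An oscillation can repair small timing errors as fast as they arise.
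What it cannot survive, provided every node has a backup route, is one node falling silent for a long time at the right moment.
Heavy-tailed timers produce such silences often enough, with no coordination and no knowledge of the network, and no other timers of finite variance do.
Earlier work and our modelling assumptions are discussed further in the Appendix.

\section{The Model and Results}\label{sec:model}

A {\em network} is a directed graph $G=(V,A)$ on $n$ nodes with a {\em sink} $r$.
Paths are always simple.
No arc leaves $r$, every node has a path to $r$, and every node strictly ranks its out-neighbours.
A {\em state} gives each node $v$ a {\em route} $\calP(v)$, which is either a $v,r$-path or $\emptyset$; the sink always holds the trivial path.
Following~\cite{LVW}, we call $v$ {\em clear} if $\calP(v)\neq\emptyset$ and {\em opaque} otherwise.
In the {\em empty state} only $r$ is clear.
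The first arcs of the routes form the {\em routing graph}.
A route may be out of date, so it need not be a path of the routing graph.

An out-neighbour $w$ is {\em valid} for $v$ if $w$ is clear and $v\notin\calP(w)$. The control plane has a single operation.

\begin{quote}
{\bf Activate$(v)$.} If $v$ has a valid out-neighbour, let $w$ be the one it ranks highest and set $\calP(v):=v\calP(w)$. Otherwise set $\calP(v):=\emptyset$.
\end{quote}

A state is {\em stable} if no activation changes it. The routing graph of a stable state is a spanning tree directed towards $r$.

At time $0$ every node other than $r$ generates a packet.
In a {\em forwarding step}, every packet at a clear node other than $r$ moves along one arc of the routing graph.
Packets at opaque nodes wait, and no packet expires.
Each time interval $(k,k+1]$, for $k=0,1,\ldots$, contains a finite number of forwarding steps, at least $n$, placed arbitrarily.
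A packet is {\em routed} when it reaches $r$.
Thus all packets are routed within two time units of stability.

We consider two kinds of random schedule.
\begin{itemize}
\item {\tt Random Rounds.} In each {\em round} $(k,k+1]$, each node other than $r$ is activated once, at an independent uniform time. The activation orders are therefore independent uniform permutations, as in~\cite{LVW}.

\item {\tt $X$-Timers.} Let $X$ be a positive random variable of finite variance.
After each activation, a node waits for an independent copy of $X$.
The timers of different nodes are independent and in steady state: a node's first waiting time is a copy of the variable $Y$ with density $\Pr[X>y]/\E X$.
Then the wait from any fixed time to the node's next activation is distributed as $Y$, and $\E Y=\E X^2/(2\E X)<\infty$; see~\cite[Ch.~XI]{Fel71}.
\end{itemize}
In both cases, with probability one, no two activations coincide.
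We say that $X$ has a {\em polynomial tail} if there is a constant $k$ such that $\Pr[X>x]\ge x^{-k}$ for all large $x$.

An out-neighbour $w$ of $v$ is a {\em backup} for $v$ if no $w,r$-path contains $v$.
A network is {\em backed up} if every node other than $r$ has a backup.
The backup may be ranked last, and nothing is assumed about the other arcs.
For example, $v$ has a backup if it has an arc to $r$, or an arc leaving its strong component, or only one out-neighbour.

\subsection{Our Results.}

The protocol of~\cite{LVW} has one step that BGP lacks.
In {\em route-verification}, performed at the end of each round after forwarding, every node replaces its route by its actual path to $r$ in the routing graph, or by $\emptyset$ if there is none.
Section~\ref{sec:verify} answers the question of~\cite{LVW} in that model.

\begin{theorem}\label{thm:verify}
With random rounds and route-verification, there are networks on $n$ nodes in which, starting from the empty state, with probability $1-n^{-\Omega(n)}$ at least half of the packets remain unrouted for $n^{\Omega(n)}$ rounds.
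\end{theorem}

The proof is short because verification resynchronises the nodes.
All our other results concern the protocol {\bf without} verification, where the network has to resynchronise itself.
Section~\ref{sec:light} shows that it can.

\begin{theorem}\label{thm:exp}
Consider random rounds, or $X$-timers with $\E e^{\lambda X}<\infty$ for some $\lambda>0$.
There are backed-up networks on $n$ nodes, of bounded degree, in which, starting from the empty state, with probability $1-2^{-\Omega(n)}$ at least half of the packets remain unrouted until time $2^{\Omega(n)}$.
\end{theorem}

This covers bounded jitter. It also covers Poisson timers, that is, the repeated activation of a uniformly random node.
Our positive result is proved in Section~\ref{sec:heavy}.

\begin{theorem}\label{thm:poly}
For every $X$ of finite variance there is a constant $C$ such that, in every backed-up network and from every initial state, $X$-timers reach a stable state in expected time at most
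\[
\frac{Cn^4}{\Pr[X>Cn^3]}.
\]
If $X$ may depend on $n$, then expected time $O(n^4)$ is achieved by a timer with $X\ge1$ and $\E X\le 2$.
\end{theorem}

Together, the two arguments classify all timers of finite variance.

\begin{theorem}\label{thm:main}
For every $X$ of finite variance, the following statements about $X$-timers are equivalent.
\begin{enumerate}[(a)]
\item $X$ has a polynomial tail.
\item For some polynomial $p$, every backed-up network becomes stable in expected time at most $p(n)$, from every initial state.
\item For some polynomial $p$, every backed-up network started from the empty state routes more than half of its packets by time $p(n)$, with probability at least $1/p(n)$.
\end{enumerate}
\end{theorem}

So, for worst-case polynomial guarantees on these networks, nothing is gained by giving up stability and asking only that packets arrive.

\section{Route-Verification.}\label{sec:verify}

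We use a long version of the {\sc Disagree} gadget of~\cite{GSW02}.
Let $m=\lfloor n/4\rfloor$.
The nodes $c_1,\ldots,c_m$ form a {\em ring}: the first choice of $c_i$ is $c_{i+1}$, with indices modulo $m$, and its second choice is $r$.
The other $n-1-m$ non-sink nodes form a directed path into $c_1$.

\begin{proof}[Proof of Theorem~\ref{thm:verify}]
Let $k=\lceil m/2\rceil$.
Call a round {\em slow} if no path $(v_1,\ldots,v_k)$ of non-sink nodes is activated in the order $v_k,\ldots,v_1$.
Each node starts at most one such path, so a round is slow with probability at least $1-n/k!$.

Consider two slow rounds starting from the empty state.
In the first, every ring node becomes clear and every route has at most $k-1$ non-sink nodes.
These routes are paths of the routing graph, so verification changes nothing.
During the second round every route has at most $2k-2<m$ non-sink nodes.
A route of $c_{i+1}$ that contains $c_i$ must contain the whole ring.
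Hence every $c_i$ takes its first choice.
Now no arc of the routing graph enters $r$, and verification restores the empty state.

Thus, as long as all rounds are slow, no route has $m$ non-sink nodes.
The path has $n-2m+1\ge n/2$ nodes at distance at least $m-1$ from $c_1$.
They remain opaque, so their packets never move.
The first $T$ rounds are all slow with probability at least $1-Tn/k!$, and we take $T=\lfloor\sqrt{k!}\rfloor$.
\end{proof}

Loop-detection never rejects a route here, so the theorem also holds for the empty filtering lists of~\cite{LVW}.
For those lists it is tight up to the constant in the exponent, since four suitably chosen rounds route every packet~\cite{LVW}.

\section{Timers: Light Tails.}\label{sec:light}

We begin with an overview.
A long path of nodes of out-degree one is a delay line, and under light-tailed timers its delay is sharply concentrated.
This alone does not sustain an oscillation.
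The two ends of a travelling pulse drift independently, so they can meet after polynomially many steps.
We therefore arrange that every switching time is recomputed, in every period, from one recent {\em master} switching time.
The master drifts, but everything else drifts with it.
The principle that a reliable oscillation has a single causal chain of switching events is due to Klemm and Bornholdt~\cite{KB05}, for Boolean networks.
Our task is to realise it with next-hop preferences, to start it from the empty state, and to make it hold on to the packets.

\subsection{The Network.}

Let $n$ be large and $L=\lfloor n/2000\rfloor$.
A {\em link of length $d$} from $x$ to $y$ is a directed $x,y$-path with $dL$ arcs whose internal nodes are new and have out-degree one.
A {\em bundle} $[d,d']$ consists of links of lengths $d,d+1,\ldots,d'$ with the same ends, ranked consecutively in any order.

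There are six main nodes, $r,s,g,u_1,u_2,u_3$.
\begin{itemize}
\item {\tt The Hub.} The links leaving $s$ are listed, in order of preference, in the first three columns of Table~\ref{tab:hub}.
\item {\tt The Spokes.} The node $u_i$ prefers a bundle $E_i=[d_i,d_i+4]$ to $s$. Its last choice is a link $e_i$ of length $\ell_i$ to $g$. Here
\[
(d_1,d_2,d_3)=(10,8,23),\qquad (\ell_1,\ell_2,\ell_3)=(1,6,4).
\]
\item {\tt The Starter.} The node $g$ prefers a bundle $E_g=[1,20]$ to $s$. Its last choice is a link $e_g$ of length $1$ to $r$.
\item {\tt The Sources.} All remaining nodes form a directed path into $s$. We regard its last $25L$ arcs as a link of length $25$. Its nodes at distance at least $25L$ from $s$ are the {\em sources}.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{ccc|cc}
Rank & To & Lengths & Offer & Used during\\ \hline
1 & $u_1$ & $4$ & $[6,9)$ & $[6,9)$\\
2 & $u_2$ & $9$ & $[16,19)$ & $[16,19)$\\
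3 & $u_2$ & $28$ & $[35,38)$ & $[35,37)$\\
4 & $u_3$ & $28$ & $[33,36)$ & $[33,35)$\\
5 & $u_2$ & $19,\ldots,24$ & $[26,34)$ & $[26,33)$\\
6 & $u_1$ & $16,\ldots,22$ & $[18,27)$ & $[19,26)$\\
7 & $u_3$ & $3,\ldots,9$ & $[8,17)$ & $[9,16)$\\
8 & $r$ & $3$ & $[3,\infty)$ & $[3,6)$
\end{tabular}
\caption{The preferences of $s$. The last two columns describe the ideal execution of Lemma~\ref{lem:ideal}; rows 1 to 7 repeat with period $31$.}
\label{tab:hub}
\end{table}

The lengths of the links sum to $858$, so there are at least $n/2$ sources.
The network is backed up.
Indeed, the links to $r$ provide backups for $s$ and $g$.
The link $e_i$ provides one for $u_i$, because a path from $g$ can reach $u_i$ only through $s$, and can leave $u_i$ only towards $s$ or $g$.
Every other non-sink node has out-degree one.

For a node $v$, let $f_v(t)$ be its first activation time strictly after $t$.
For a link $e=(z_m,\ldots,z_1,z_0)$ from $x=z_m$ to $y=z_0$, let
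\[
f_e=f_{z_m}\circ\cdots\circ f_{z_1}.
\]
This function is non-decreasing.
If $I$ is a union of intervals $[a,b)$, let $e(I)$ be the union of the intervals $[f_e(a),f_e(b))$.
For a bundle $E$, let $E(I)=\bigcup_{e\in E}e(I)$.

An internal node of a link never sees itself in the route of its out-neighbour, so it simply copies and extends that route.
Also, $t\in[f_v(a),f_v(b))$ exactly when the last activation of $v$ up to time $t$ lies in $(a,b]$.
Starting from the empty state, we therefore have the following rule.
If $y$ holds a non-empty route of some given type exactly at the times in $I$, then $e(I)$ is the set of times at which $x$, at its latest activation, saw such a route of $y$ on the link $e$.

Fix $\epsilon=1/1000$. Let $\kappa>0$ be a constant, to be chosen later, and call $\kappa L$ time units a {\em beat}.

\begin{property}[Accuracy]
A schedule is {\em accurate until time $T$} if $|f_e(t)-t-d\kappa L|\le\epsilon\kappa L$ for every link $e$, where $d$ is its length, and for every $t\in[0,T]$.
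\end{property}

\subsection{Trapping the Packets.}

In this subsection time is measured in beats, and the network starts from the empty state.

A route of $s$ either follows the link to $r$, in which case it has {\em label} $0$, or has the form $s\cdots u_i\cdots g\cdots r$, in which case it has label $i$.
Let $S_j$ be the set of times at which $s$ has label $j$, and let $S=S_0\cup\cdots\cup S_3$.
A maximal interval of $S_j$ is a {\em run}.
Let $\Gamma$ be the set of times at which $g$ holds a non-empty route that avoids $s$. Define $U_i$ in the same way for $u_i$.
A maximal interval of $U_i$ is a {\em pulse}.

The node $g$ can use a route of $s$ exactly when its label is $0$, and $u_i$ can use it exactly when its label is not $i$. Hence
\begin{align}
\Gamma&=e_g([0,\infty))\setminus E_g(S_0),\label{eq:g}\\
U_i&=e_i(\Gamma)\setminus E_i(S\setminus S_i).\label{eq:u}
\end{align}
A link $e$ from $s$ to $u_i$ makes an {\em offer} at the times $e(U_i)$. The link $e$ from $s$ to $r$ makes one at the times $e([0,\infty))$. Then
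\begin{equation}\label{eq:s}
\text{the label of $s$ is that of its best link making an offer, and $s$ is opaque if there is none.}
\end{equation}
Under an accurate schedule every link has delay at least $1-\epsilon$.
So (\ref{eq:g})--(\ref{eq:s}) determine the sets up to time $t+1-\epsilon$ from the sets up to time $t$, and they have a unique solution.
We first find it when there are no timing errors.

\begin{lemma}\label{lem:ideal}
Suppose that $f_e(t)=t+d$ for every link $e$ of length $d$.
Then $\Gamma=[1,4)\cup[26,\infty)$, the runs are as in the last column of Table~\ref{tab:hub}, and the pulses of $u_1,u_2,u_3$ are, respectively,
\[
[2,5)+31k,\qquad [7,10)+31k,\qquad [5,8)+31k\qquad (k=0,1,2,\ldots).
\]
\end{lemma}

\begin{proof}
We check the three conditions.
A bundle $[d,d']$ maps an interval $[a,b)$ of length at least $2$ to $[a+d,b+d')$, because the images under consecutive links overlap by at least $1$.
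This gives the offers in the table.
In order of time, the offers from the spokes come from rows $1,7,2,6,5,4,3$, then row $1$ of the next period, and so on.
Consecutive offers overlap by $1$, and the others are at least $1$ apart.
Each overlap goes to the better rank.
So, after label $0$ on $[3,6)$, condition (\ref{eq:s}) gives the following runs, repeated with period $31$.
\[
\begin{array}{c|ccccccc}
\text{run}&[6,9)&[9,16)&[16,19)&[19,26)&[26,33)&[33,35)&[35,37)\\ \hline
\text{label}&1&3&2&1&2&3&2
\end{array}
\]

Next, $E_g(S_0)=[4,26)$, which gives (\ref{eq:g}).

Finally, fix $i\in\{1,2,3\}$.
The maximal intervals of $S\setminus S_i$ have length at least $2$, and the first begins at time $3$.
Consider two consecutive ones, separated by a run $[x,y)$ of label $i$.
Under $E_i$ the image of the first ends at $x+d_i+4$, and the image of the second begins at $y+d_i$.
If the run has length at most $3$, these images overlap by at least $1$.
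The only other runs of label $i$ are the {\em long} ones, of length $7$, and there is one in each period.
A long run leaves the gap
\begin{equation}\label{eq:gap}
[x+d_i+4,\;y+d_i).
\end{equation}
We obtain the following, where the gaps repeat with period $31$.
\[
\begin{array}{c|c|c|c}
i& e_i(\Gamma)&\text{start of }E_i(S\setminus S_i)&\text{first gap in }E_i(S\setminus S_i)\\ \hline
1&[2,5)\cup[27,\infty)&13&[33,36)\\
2&[7,10)\cup[32,\infty)&11&[38,41)\\
3&[5,8)\cup[30,\infty)&26&[36,39)
\end{array}
\]
This gives (\ref{eq:u}).
\end{proof}

Call the finite endpoints of all the intervals in this proof {\em landmarks}, including those of the images under the individual links of a bundle.
Each landmark is computed from time $0$ by a definite sequence of link delays.
The next lemma is the key point: timing errors do not build up between landmarks.

\begin{lemma}[Drift Lemma]\label{lem:drift}
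Suppose that each $f_e$ is non-decreasing and satisfies $|f_e(t)-t-d|\le\epsilon$ for all $t\ge 0$, where $d$ is the length of $e$.
Then the solution of (\ref{eq:g})--(\ref{eq:s}) is obtained from that of Lemma~\ref{lem:ideal} by computing each landmark with the functions $f_e$.
If the ideal values of two landmarks differ by $D\ge1$, then their actual values are in the same order and differ by at least $0.95D$.
\end{lemma}

\begin{proof}
Write $t\oplus d$ for $f_e(t)$, where $e$ is the relevant link of length $d$, and read expressions from left to right.
Let $[\alpha_i^k,\beta_i^k)$ denote the proposed pulse of $u_i$ in period $k$. For $k=0$ we have
\[
\alpha_i^0=0\oplus1\oplus \ell_i,\qquad \beta_i^0=0\oplus3\oplus1\oplus \ell_i .
\]
The later pulses are the gaps (\ref{eq:gap}).
Each end of a long run is an end of the better of two overlapping offers. Reading these from Table~\ref{tab:hub} gives
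\begin{align*}
\alpha_2^{k+1}&=\alpha_2^k\oplus19\oplus12, &
\beta_1^{k+1}&=\alpha_2^k\oplus19\oplus10, &
\beta_3^{k+1}&=\alpha_2^k\oplus9\oplus23,\\
\alpha_3^{k+1}&=\beta_1^k\oplus4\oplus27, &
\beta_2^{k+1}&=\alpha_3^k\oplus28\oplus8, &
\alpha_1^{k+1}&=\beta_2^k\oplus9\oplus14.
\end{align*}
In each formula the first link goes from $s$ to the spoke named on the right. The second goes from the spoke named on the left to $s$.
Thus $\alpha_2$ is the master, and the dependencies are
\[
\alpha_2\to\alpha_2,\qquad \alpha_2\to\beta_3,\qquad \alpha_2\to\beta_1\to\alpha_3\to\beta_2\to\alpha_1 .
\]

The {\em error} of a landmark is its actual value minus its ideal value.
Each link changes the error by at most $\epsilon$.
Let $\delta_k$ be the error of $\alpha_2^k$. Then $|\delta_0|\le2\epsilon$ and $|\delta_{k+1}-\delta_k|\le2\epsilon$.
Take an endpoint of a pulse of period $k$.
Either it is obtained from $\alpha_2^{k-j}$ through $2j$ links for some $j\le4$, or $k\le3$ and it is obtained from time $0$ through at most nine links.
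In both cases its error is within $17\epsilon$ of $\delta_k$.
Every other landmark is obtained either from a pulse endpoint through at most two links, or from time $0$ through at most five.
Assign it to the period of that pulse, or to period $0$, respectively.
Then every landmark of period $k$ has error within $20\epsilon$ of $\delta_k$, and has ideal value in $[31k,31k+65]$.

Suppose that landmarks of periods $k$ and $k'$ have ideal values that differ by $D\ge1$.
Then $|k-k'|\le(D+65)/31\le3D$, so their errors differ by at most $40\epsilon+6\epsilon D<D/20$.
This proves the last claim.

The proof of Lemma~\ref{lem:ideal} forms unions and differences of intervals.
The outcome of each operation was decided by inequalities between landmarks that hold with a margin of at least $1$.
All these inequalities still hold.
Hence the perturbed sets satisfy (\ref{eq:g})--(\ref{eq:s}), and they are the unique solution.
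\end{proof}

\begin{lemma}[Trap Lemma]\label{lem:trap}
For large $n$, if the schedule is accurate until time $T$, then no packet of a source is routed by time $T$.
\end{lemma}

\begin{proof}
For $t>T$, replace $f_e(t)$ by $\max\{f_e(T),t+d\}$.
This does not affect the solution up to time $T$, and Lemma~\ref{lem:drift} now applies.

The hub first becomes clear at time $3\pm\epsilon$. So no source is clear, and none of their packets moves, before time $28-2\epsilon$.
After that time $s$ never has label $0$, and $u_i$ uses its link to $g$ only during its pulses.
Note also that $g$ and the spokes obtain their first routes through their backups.
So these nodes, and the internal nodes of the links into the spokes, stay clear once they are clear.

Suppose that a source's packet leaves $s$ at time $t\in S_i$.
It enters a link to $u_i$ whose nodes are all clear.
So it reaches $u_i$ and leaves it within $n$ forwarding steps.
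These take at most two time units, which is less than half a beat.
In the ideal execution every pulse of $u_i$ is at distance at least $1$ from $S_i$.
By Lemma~\ref{lem:drift} the actual distance is at least $0.95$.
Therefore the packet leaves $u_i$ along the bundle $E_i$, which leads only to $s$.
By induction the packet never reaches $g$ or $r$.
\end{proof}

\subsection{Random Schedules are Accurate.}

We return to the original unit of time.
Let $\eta$ be the supremum, over all links $e$ and integers $t\ge0$, of
\[
\Pr\big[\,|f_e(t)-t-d\kappa L|>\epsilon\kappa L/2\,\big],
\]
where $d$ is the length of $e$.
Each $f_e$ is non-decreasing, and $\epsilon\kappa L/2\ge1$ for large $n$.
So accuracy follows if none of these events occurs for $t\le\lceil T\rceil$.
There are a constant number of links. Hence, for $T\ge1$,
\begin{equation}\label{eq:union}
\Pr[\text{the packet of some source is routed by time }T]=O(T\eta).
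\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By (\ref{eq:union}), it suffices to choose $\kappa$ so that $\eta=2^{-\Omega(n)}$.

For $X$-timers take $\kappa=\E Y$.
The timer of $z_j$ is in steady state and is independent of the time $f_{z_{j-1}}\circ\cdots\circ f_{z_1}(t)$.
So $f_e(t)-t$ is a sum of $dL$ independent copies of $Y$.
If $X$ has a finite exponential moment then so does $Y$, and the Chernoff bound applies.

For random rounds take $\kappa=1/(\mathrm{e}-1)$, where $\mathrm{e}$ is Euler's number.
Extend the sequence $z_1,z_2,\ldots$ indefinitely with fictitious nodes, and follow a change that occurs at $z_0$ at the integer time $t$.
Let $Z_j$ be the number of nodes it passes in the $j$-th round after $t$.
It passes at least $k$ nodes exactly when the next $k$ nodes are activated in order.
So the $Z_j$ are independent, with $\Pr[Z_j\ge k]=1/k!$ and $\E Z_j=\mathrm{e}-1$.
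Moreover, $f_e(t)\le t+j$ exactly when $Z_1+\cdots+Z_j\ge dL$.
The Chernoff bound again applies.
\end{proof}

The same network defeats every timer that lacks a polynomial tail.

\begin{lemma}\label{lem:necessary}
In Theorem~\ref{thm:main}, (c) implies (a).
\end{lemma}

\begin{proof}
Suppose that $X$ does not have a polynomial tail, and fix any $k$.
There are arbitrarily large $x$ with $\Pr[X>x]<x^{-k}$.
For such an $x$, the Cauchy--Schwarz inequality gives
\[
\Pr[Y>x]=\frac{\E\max\{X-x,0\}}{\E X}\le\frac{\sqrt{\E X^2\cdot\Pr[X>x]}}{\E X}=O(x^{-k/2}).
\]
Take $n=\lceil x^3\rceil$ and $\kappa=\E Y$.
The delay of a link is a sum of at most $28L$ independent copies of $Y$.
Truncate each at $x$.
For large $x$ this changes the mean of the sum by at most $\epsilon\kappa L/4$.
Hoeffding's inequality gives
\[
\eta\le 28L\Pr[Y>x]+2\exp(-\Omega(L/x^2))=O(n^{1-k/6}).
\]
Given a polynomial $p$, choose $k$ so that $p(n)^2n^{1-k/6}\to0$.
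By (\ref{eq:union}), statement (c) fails for infinitely many $n$.
\end{proof}

\section{Timers: Heavy Tails.}\label{sec:heavy}

Throughout this section the network is backed up and the initial state is arbitrary.

Again we start with an overview.
Consider a cycle of first choices. Some node of the cycle must give up its first choice, and the nodes may keep disagreeing about which.
Routes contain at most $n$ nodes, so old routes die out, and from time to time some node of the cycle adopts a route that avoids the rest of it.
Suppose that this node then takes a long nap.
The other nodes of the cycle line up behind it, and every conflicting route disappears from the network.
When it wakes, the disagreement has been settled for good, and the cycle behaves like a single node.

Thus naps carry out the cycle contractions of the Chu--Liu/Edmonds arborescence algorithm~\cite{CL65,Edm67}.
The plan of growing a set of choices that can be maintained also underlies the strong stability property of~\cite{LVW}.
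There a scheduler maintains the choices. Here they must survive {\em every} later schedule, so that a nap at the wrong moment cannot undo any progress.

\subsection{Locking a Forest.}

A time interval is a {\em sweep} if every node other than $r$ is activated in it.
It is an {\em $h$-sweep} if every node other than $r$ and $h$ is activated in it and $h$ is not.
We write consecutive sweeps as $(t_0,t_1],(t_1,t_2],\ldots$, and we number the positions in a route from $0$.

\begin{lemma}\label{lem:clear}
After $n$ sweeps every node is clear. If every node is clear, then every node stays clear.
\end{lemma}

\begin{proof}
Choose one backup for each node other than $r$.
Suppose that the chosen arcs contain a cycle.
Take a path from the cycle to $r$, and let $v$ be its last node on the cycle.
Going round the cycle from the backup of $v$ to $v$, and then along the path, contradicts the definition of a backup.
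So the chosen arcs form a tree directed towards $r$.
A clear backup is always valid.
This gives the second claim, and the first follows by induction on depth in the tree.
\end{proof}

\begin{lemma}[Age Lemma]\label{lem:age}
Consider $n$ consecutive sweeps and a route $(v_0,v_1,\ldots)$ held at time $t_n$.
Its suffix starting at $v_j$ was held by $v_j$ at some time in $[t_{n-j},t_n]$.
The same is true for $h$-sweeps, provided that $h\notin\{v_0,\ldots,v_{j-1}\}$.
\end{lemma}

\begin{proof}
We use induction on $j$; the case $j=0$ is trivial.
Suppose that $v_{j-1}$ held its suffix at a time in $[t_{n-j+1},t_n]$.
It adopted that suffix at its most recent activation, which was after $t_{n-j}$.
At that moment $v_j$ held the rest of the route.
\end{proof}

A {\em forest} is an acyclic set $F$ of arcs with at most one arc leaving each node.
A node with no outgoing arc in $F$ is a {\em root}.
Let $T(v)$ be the set of nodes, including $v$, that have a path to $v$ in $F$.

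\begin{property}[Locking]
A forest $F$ is {\em locked} in a state if all nodes are clear and, for every arc $(u,w)\in F$:
\begin{enumerate}[(i)]
\item every out-neighbour that $u$ prefers to $w$ lies in $T(u)$; and
\item in every route held by any node, if $u$ occurs then $w$ comes immediately after it.
\end{enumerate}
\end{property}

\begin{lemma}\label{lem:persist}
A locked forest $F$ stays locked under every schedule, and a node $u$ with $(u,w)\in F$ chooses $w$ whenever it is activated. If $|F|=n-1$, then the state is stable.
\end{lemma}

\begin{proof}
All nodes stay clear by Lemma~\ref{lem:clear}.
Let $(u,w)\in F$.
By (ii), the route of each node of $T(u)$ contains $u$. So, by (i), no choice better than $w$ is valid.
The route of $w$ does not contain $u$, since otherwise, by (ii), it would contain $w$ twice.
Hence $u$ chooses $w$.
Any new route is an existing route with one node added in front, so (ii) is preserved.
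If $|F|=n-1$, then every route is a path of $F$ and no activation changes it.
\end{proof}

Let $F$ be locked with $|F|<n-1$, and let $h\ne r$ be a root.
The nodes of $T(h)$ are never valid for $h$, so its backup lies outside $T(h)$.
Define its {\em exit} $w(h)$ to be its favourite out-neighbour outside $T(h)$. Then
\begin{equation}\label{eq:exit}
\text{$h$ chooses $w(h)$ whenever it is activated and $w(h)$ is valid.}
\end{equation}

\begin{lemma}\label{lem:sink}
If $w(h)\in T(r)$, then $F\cup\{(h,w(h))\}$ is locked after $n$ sweeps.
\end{lemma}

\begin{proof}
Condition (i) holds by the definition of the exit.
The route of $w(h)$ is its path to $r$ in $F$, which avoids $h$.
So $h$ uses $w(h)$ from time $t_1$ on.
In any route held at time $t_n$, the position of $h$ is at most $n-2$.
The Age Lemma now gives (ii).
\end{proof}

If no exit lies in $T(r)$, then following exits from tree to tree leads to a cycle.
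That is, there are distinct roots $h_1,\ldots,h_k\neq r$, with $k\ge2$, such that $w(h_i)\in T(h_{i+1})$, with indices modulo $k$.
Fix such a cycle and let $B=T(h_1)\cup\cdots\cup T(h_k)$.
An activation of a node of $B$ is {\em clean} if the resulting route contains no other node of $B$.
By (ii), that node must be one of the $h_i$.

\begin{lemma}[Nap Lemma]\label{lem:nap}
Any $n$ consecutive sweeps contain a clean activation.
If a clean activation of $h$ is immediately followed by $n$ consecutive $h$-sweeps, then at their end the forest
\[
F'=F\cup\{(h_i,w(h_i)) : h_i\ne h\}
\]
is locked.
\end{lemma}

\begin{proof}
For the first claim, take the route of $h_1$ at time $t_n$, and let $v$ be its last node in $B$.
The position of $v$ is at most $n-2$.
By the Age Lemma, $v$ held the corresponding suffix at some time in $[t_2,t_n]$.
Its most recent activation at that time was clean and came after $t_0$.

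For the second claim, let $t_0$ be the time of the clean activation and let $Q$ be the resulting route of $h$.
The arcs of $F'$ form a tree on $B$ with root $h$.
Condition (i) holds for the new arcs by the definition of an exit.
For $u\in B$, let $Q_u$ be the path from $u$ to $h$ in $F'$ followed by $Q$.
This is a path because $Q$ meets $B$ only in $h$.

We claim that a node $u$ at depth $j$ in this tree holds $Q_u$ throughout $[t_j,t_n]$.
This is true for $h$, which is not activated.
For $j\ge1$, by induction the parent $w$ of $u$ holds $Q_w$ throughout $[t_{j-1},t_n]$, and $Q_w$ avoids $u$.
By Lemma~\ref{lem:persist} or by (\ref{eq:exit}), the node $u$ chooses $w$ at every activation in this period.
One such activation occurs by time $t_j$, which proves the claim.

Now take any route held at time $t_n$ that meets $B$, and let $u$ be its first node in $B$.
The position of $u$ is at most $n-|B|$.
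By the Age Lemma, $u$ held the corresponding suffix at some time in $[t_{|B|},t_n]$.
The depth of $u$ is less than $|B|$, so this suffix is $Q_u$.
Thus (ii) holds for the new arcs. It holds for the old arcs by Lemma~\ref{lem:persist}.
\end{proof}

\subsection{Stability in Polynomial Time.}

It remains to show that the right naps occur, and that the wrong ones do not waste too much time.
We write $\E[X;X>b]$ for $\E[X\cdot\mathbf 1_{X>b}]$.

\begin{theorem}\label{thm:bound}
Suppose that $\Pr[X\ge1]\ge1/2$, and that $b\ge1$ satisfies
\begin{equation}\label{eq:b}
12n^2b\,\Pr[X>b]\le1\qquad\text{and}\qquad 4n\,\E[X;X>b]\le1 .
\end{equation}
Then the expected time to reach a stable state is at most
\[
\frac{8n^2b}{\Pr[X>nb]}+2n\,\E Y+1 .
\]
\end{theorem}

\begin{proof}
We may assume that $\Pr[X>nb]>0$.
The {\em progress} of a state is $0$ if some node is opaque. Otherwise it is one more than the largest size of a locked forest.
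By Lemmas~\ref{lem:clear} and~\ref{lem:persist}, progress never decreases, and a state with progress $n$ is stable.

We reveal each waiting time at the moment it begins, and we call each copy of $X$ a {\em draw}.
A time is {\em calm} if the next activation of every node is at most $b$ away.
A {\em trial} is an interval of length $2nb$.
The first trial begins at the first calm time. Each later trial begins at the first calm time at or after the end of the previous one.
A trial {\em succeeds} if progress increases during it.

We shall twice use the following estimate.
Consider an interval between two stopping times, of bounded length $\Delta$.
The values $\min\{X,1\}$ of the draws made by one node in this interval sum to at most $\Delta+1$, and each has mean at least $1/2$.
By Wald's identity, the node makes at most $2(\E\Delta+1)$ draws in expectation.

\medskip\noindent{\em The probability of success.}
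Condition on the past at the start of a trial, and suppose that progress is less than $n$.
If all nodes are clear, fix a largest locked forest.
If in addition no exit lies in $T(r)$, fix a set $B$ as above, and call the draw made at the first clean activation of the trial {\em special}.
All other draws are {\em ordinary}.
The law of the process does not change if we sample the value $X^*$ of the special draw in advance, independently of the ordinary draws.

Given $X^*$, the expected number of ordinary draws in the trial is at most $2n(2nb+1)\le6n^2b$.
By (\ref{eq:b}), with probability at least $1/2$ none of them exceeds $b$.
So, with probability at least
\[
q=\tfrac12\Pr[X>nb],
\]
we have $X^*>nb$ and every ordinary draw in the trial is at most $b$.

On this event the trial succeeds.
Indeed, the trial starts at a calm time, so every subinterval of length $b$ before the special draw is a sweep.
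If progress is $0$, or if some exit lies in $T(r)$, then there is no special draw and Lemma~\ref{lem:clear} or Lemma~\ref{lem:sink} applies.
Otherwise, by the first part of the Nap Lemma, the first clean activation occurs in the first half of the trial, at some node $h$.
The next $nb$ time units consist of $n$ consecutive $h$-sweeps, and the second part applies.

At most $n$ successes are needed, so the expected number of trials is at most $n/q$.

\medskip\noindent{\em The time between trials.}
Let $\tau$ be the end of the trial in which progress reaches $n$, or $0$ if the initial progress is $n$.
For a constant $K$, let $\tau_K=\min\{\tau,K\}$.
A time before $\tau_K$ that lies in no trial is not calm.
So it lies either in the first waiting period of some node, or in a draw longer than $b$ made by time $\tau_K$.
By Wald's identity and (\ref{eq:b}), the expected total length of these periods is at most
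\[
n\,\E Y+2n(\E\tau_K+1)\,\E[X;X>b]\le n\,\E Y+\tfrac12(\E\tau_K+1).
\]
Therefore
\[
\E\tau_K\le 2nb\cdot\frac nq+n\,\E Y+\tfrac12(\E\tau_K+1).
\]
Rearranging and letting $K\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Rescaling time changes only the constant $C$, so assume that $\Pr[X\ge1]\ge1/2$.
Take $b=12n^2\,\E X^2$. Then
\[
b\Pr[X>b]\le\E[X;X>b]\le\frac{\E X^2}{b}=\frac1{12n^2}.
\]
So (\ref{eq:b}) holds, and Theorem~\ref{thm:bound} gives the first claim.
For the second, let $X=2n$ with probability $1/(12n^2)$, and $X=1$ otherwise.
Then $\E X\le2$ and $\E Y\le1$, and (\ref{eq:b}) holds with $b=1$.
The expected time is at most $96n^4+2n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:poly} shows that (a) implies (b).
Given (b), Markov's inequality shows that, for any constant $c>0$, every packet is routed by time $n^cp(n)+2$ with probability at least $1-n^{-c}$. This gives (c).
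Lemma~\ref{lem:necessary} completes the proof.
\end{proof}

\section*{Appendix: Earlier Work and Modelling Assumptions.}

Most convergence theorems for BGP restrict the policies so that every fair schedule converges.
The absence of a dispute wheel is the standard sufficient condition~\cite{GSW02}, and the commercial constraints of Gao and Rexford~\cite{GR01} are its best known instance.
Convergence times under such conditions are studied in~\cite{SSZ09} and, for next-hop policies, in~\cite{SZR10}.
This approach cannot cover networks with two stable states, because they always admit an oscillation~\cite{SSZ09}.

Beyond these conditions, the closest results show that a good schedule {\em exists}.
Laekhanukit, Vetta and Wilfong~\cite{LVW} construct $n$ rounds that stabilise any next-hop network with loop-detection and route-verification.
Engelberg and Schapira~\cite{ES14} show that several classes of routing games are weakly acyclic, meaning that from every state some sequence of improving moves reaches an equilibrium.
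Such results imply convergence with probability one, but give no polynomial bound for a random schedule.
Other remedies, deterministic~\cite{GW00} or randomised~\cite{YM04}, suppress paths or alter preferences when they detect a conflict. Theorem~\ref{thm:poly} alters neither.

Exponential behaviour of BGP is known in other senses.
Fabrikant, Syed and Rexford~\cite{FSR11} obtain exponentially many messages and activations from routers with very different timers, and Gurney, Khanna and Li~\cite{GKL16} obtain exponentially long executions from partially specified policies.
With richer policies BGP can simulate computation~\cite{FP08,CC+13}.
In Theorem~\ref{thm:exp}, by contrast, all nodes have the same timer distribution, no adversary controls the schedule, and the only filter is loop-detection.

We close with the scope of our assumptions.

\begin{itemize}
\item {\bf Activations.}
As in~\cite{LVW}, an activated node reads the current routes of its neighbours.
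Real routers exchange messages and keep a timer for each neighbour, so one timer per node is an idealisation.

\item {\bf Packets.}
Packets never expire, and they wait at opaque nodes, which have no arc in the routing graph.
The lower bounds remain true if such packets are dropped instead.
The upper bound uses the forwarding plane only after stability.

\item {\bf Worst-Case Networks.}
Our lower bounds use long paths, whereas paths between Internet domains are short.
They limit what can be guaranteed for a timer distribution. They do not predict typical behaviour.

\item {\bf Backups.}
The negative results hold even for backed-up networks, so a polynomial tail is necessary for general networks too.
The positive result uses backups only to ensure that all nodes become clear and stay clear.
Without them, the root of a locked tree can lose its route, and the tree may then come apart.
We do not know whether a polynomial tail is sufficient for networks without backups.
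\end{itemize}

\end{document}
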